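\documentstyle[amssymb,aps]{revtex}

\begin{document}

\title{Explicit and Nearsighted Density Functionals in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We express the exact free energy functional of one-dimensional hard rods with an arbitrary bounded pair interaction of finite range through the density alone. It is the limit of an explicit sequence of elementary functionals. The convergence is geometric at every temperature and up to close packing, at a rate independent of the density profile and the system size. We also prove that the influence of distant densities is exponentially screened, on a length bounded in terms of the interaction alone. The explicit representation and an exponentially convergent cluster expansion hold both on the lattice and in the continuum. A solution of the correlator equations by radicals, as known for contact interactions, is shown to be impossible in general.
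\end{abstract}

\vspace*{1.5cm}
The free energy functional of a classical fluid determines its equilibrium structure in every external field \cite{Mermin}, but exact functionals are rare outside one dimension. Even there they are usually written in terms of auxiliary correlators, which are tied to the density by unsolved nonlinear equations extending over the whole system. It then remains unclear how the functional depends on the density, and over what distance. In this Letter we answer both questions for hard-core particles with any bounded pair interaction of finite range. No assumption of low density, high temperature or slow spatial variation is made. We work on a lattice, with constants that stay bounded when the lattice is refined, and pass to the continuum at the end.

A rod $t$ is an interval $[t^-,t^+]\subset[0,M]$ with integer end points and length at least $\sigma$, a positive integer. It may carry a label from a finite set. Rods can touch but not overlap. With occupation numbers $x_t\in\{0,1\}$ and $k_{\rm B}T=1$, an allowed configuration has the energy
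\begin{equation}
{\cal H}=\sum_t x_t\tilde u_t+V\,,\qquad
V=\sum_{t^+\le t'^-}v_{t,t'}\,x_t\,x_{t'}\,,
\label{h-eq}
\end{equation}
where $\tilde u_t$ includes the chemical potential. The $v_{t,t'}$ are arbitrary finite numbers that vanish when the gap $t'^--t^+$ exceeds an integer $\ell$. Rods of unit length give the ordinary lattice gas.

For $V=0$ the functional is known in closed form, for one component \cite{Percus76} and for mixtures \cite{mixtures}. For $V\ne0$, Buschle, Maass and Dieterich \cite{BMD} used a Markov property to write it in terms of local correlators (their $2m$ and $l$ are our $\sigma$ and $\sigma+\ell+1$). They solved the correlator equations for contact interactions, $\ell=0$, and observed that for $\ell>0$ each correlator depends on the entire profile. The later treatment in \cite{BMM} leaves these equations to numerical evaluation, and the continuum functionals for nearest-neighbour forces also contain auxiliary fields \cite{Percus89}. Lafuente and Cuesta \cite{LC} constructed cluster approximations for general interactions, with a remainder that cannot in general be computed. Rigorous control has been obtained at low density, by virial inversion \cite{JKT}, and for slowly varying profiles \cite{JLM}. We know of no earlier result that controls the functional for $\ell>0$ to arbitrary accuracy uniformly in the profile.

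Our starting point is to regard a configuration as a tiling of the line. The tiles are the rods and the empty unit intervals, or vacancies, which also fill the outside of $[0,M]$. The symbols $t$, $x_t$ and $p_t={\mathbb E}[x_t]$ will be used for both kinds of tile. An integer at which two tiles meet is a {\it joint}. The probabilities that $[s,s+1]$ is vacant and that $s$ is a joint are
\begin{equation}
h_s=1-\sum_{{\rm rods}:\ t^-\le s<t^+}p_t\,,\qquad
e_s=1-\sum_{{\rm rods}:\ t^-<s<t^+}p_t=\sum_{t^-=s}p_t=\sum_{t^+=s}p_t\,.
\end{equation}
Thus the profile $p$, that is the set of rod probabilities, fixes the probability of every tile. We delete rods with $p_t=0$ from the model and call $p$ admissible if all $h_s>0$.

Suppose that tiles are laid from left to right, with $t$ chosen at the joint $t^-$ with probability $p_t/e_{t^-}$. This generates the distribution
\begin{equation}
\chi_{\rm hr}[x]=\prod_t(p_t/e_{t^-})^{x_t}=\prod_t(p_t/e_{t^+})^{x_t}\,,
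\label{chain-eq}
\end{equation}
whose second form is the same process run from right to left. By induction along the line it has the profile $p$. Since $\log\chi_{\rm hr}$ is linear in the $x_t$, it is the hard-rod equilibrium state. One reads off the known functional and the activities $\zeta_t=\exp(\partial F_{\rm hr}/\partial p_t)$ of the rods,
\begin{equation}
F_{\rm hr}[p]=\sum_{\rm rods}p_t\log p_t+\sum_s\left(h_s\log h_s-e_s\log e_s\right),\qquad
\zeta_t[p]=\frac{p_t}{h_{t^-}}\prod_{t^-<s<t^+}\frac{e_s}{h_s}\,.
\label{hr-eq}
\end{equation}

For the interacting system, $F[p]$ is the minimum of $\sum_x\chi[x](\log\chi[x]+V)$ over distributions with profile $p$, and $\Omega=F+\sum_t\tilde u_tp_t$. We use the standard facts on finite exponential families \cite{WJ}. The profiles of strictly positive distributions, which by (\ref{chain-eq}) are the admissible ones, correspond smoothly and one-to-one to the activities $z_t=e^{-\tilde u_t}$. The minimiser is the Boltzmann distribution with $\log z_t=\partial F/\partial p_t$. The Hessian $F''$ is the inverse covariance matrix of the rod occupation numbers.

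To state the results, let $B$ bound the sum of the $|v_{t,t'}|$ over the pairs of rods present on opposite sides of a joint, for every configuration and joint. Put
\begin{equation}
N=\lfloor\ell/\sigma\rfloor+2\,,\qquad K=e^{4B}\,,\qquad\theta=\tanh B\,,\qquad
\Lambda=K\Bigl(1+2\sqrt{N(K-1)}\Bigr)^2\,.
\label{const-eq}
\end{equation}
The $i$th rod to the left of a joint and the $j$th to its right interact only if $i+j\le N$. Hence $B=\frac12N(N-1)\max|v|$ is always a possible choice. The following three statements hold for every $M$ and all admissible profiles.

{\it (i) Explicit functional.} Let ${\cal Z}(z)=\sum_xe^{-V}\prod_{\rm rods}z_t^{x_t}$ be the partition polynomial. Starting from $z^{(0)}=\zeta[p]$, define
\begin{equation}
p_t^{(n)}=z_t\frac{\partial\log{\cal Z}}{\partial z_t}\bigg|_{z=z^{(n)}},\qquad
z_t^{(n+1)}=z_t^{(n)}\left(\frac{\zeta_t[p]}{\zeta_t[p^{(n)}]}\right)^{1/\Lambda},\qquad
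F^{(n)}[p]=\sum_{\rm rods}p_t\log z_t^{(n)}-\log{\cal Z}(z^{(n)})\,.
\label{iter-eq}
\end{equation}
Each $F^{(n)}$ is an elementary function of $p$, obtained without solving any equation, and
\begin{equation}
0\le F[p]-F^{(n)}[p]\le 2B\,\frac{M}{\sigma}\,\left(1-\Lambda^{-2}\right)^n\,.
\label{main-eq}
\end{equation}

{\it (ii) Comparison with hard rods.} As quadratic forms at the same profile,
\begin{equation}
\Lambda^{-1}F''_{\rm hr}[p]\le F''[p]\le\Lambda\,F''_{\rm hr}[p]\,.
\label{hess-eq}
\end{equation}

{\it (iii) Nearsightedness} \cite{Kohn}. On the lattice, $y$ and $y'$ denote half-integers. Let $n\ge1$, and let an observable $A$ with $0\le A\le1$ depend only on the tiles meeting $[y,y']$. If two profiles $p,\bar p$ agree for the rods meeting $[y-n\ell,y'+n\ell]$, then
\begin{equation}
\bigl|{\mathbb E}_p[A]-{\mathbb E}_{\bar p}[A]\bigr|\le2B\,\theta^n\,.
\label{near-eq}
\end{equation}
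If the gap between two rods exceeds $n\ell$, their direct correlation $c_{t,t'}=-F''_{t,t'}$ satisfies
\begin{equation}
|c_{t,t'}|\le\Lambda\cosh(B)\,\theta^n\sqrt{(F''_{\rm hr})_{t,t}\,(F''_{\rm hr})_{t',t'}}\,.
\label{dcf-eq}
\end{equation}
Finally, let $F_{y,y'}$ be $F$ evaluated after setting $p_t=0$ for all rods that do not meet $[y,y']$. For $\ell\ge1$, $n\ge2$ and $y_k=\frac12+k\ell$,
\begin{equation}
\Bigl|F-\sum_{k\in{\mathbb Z}}\bigl(F_{y_{k-n},y_{k+1}}-F_{y_{k-n},y_k}\bigr)\Bigr|
\le\frac{M}{\ell}\,B^2\,\theta^{n-1}\,.
\label{cluster-eq}
\end{equation}

All three statements come from one observation. The distribution of the tile $a_y$ that contains $y$ is fixed by the profile, and once this tile is given, the two sides are coupled only by a bounded energy.

Let ${\cal L}_y$ be the set of functions of $a_y$ and the tiles to its left, and ${\cal R}_y$ the set of functions of $a_y$ and the tiles to its right. We write $\|A\|^2={\mathbb E}[A^2]$, and call an observable {\it linear} if it has the form $X=\sum_tf_tx_t$, summed over tiles. Every function of $a_y$, including a constant, is linear. The Markov property of \cite{BMD} takes the following form: for $A\in{\cal R}_y$, the conditional expectation ${\mathbb E}[A|{\cal L}_y]$ depends only on the tiles meeting $[y-\ell,y]$. This holds because rods further to the left do not interact with those beyond $a_y$. The mirror statement holds as well.

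Given a joint $s$, or given $a_y$, the tilings $\xi$ on the left and $\eta$ on the right have a distribution of the form $f(\xi)f'(\eta)e^{-W(\xi,\eta)}$ with $|W|\le B$. Therefore
\begin{equation}
\chi[\xi,\eta]\,\chi[\xi',\eta']\le K\,\chi[\xi,\eta']\,\chi[\xi',\eta]\,.
\label{cross-eq}
\end{equation}
We denote conditioning on $x_t=1$ by $|t$, and conditioning on a joint at $s$ by $|s$. Summing (\ref{cross-eq}) gives, for tiles $t,t'$ that both start at $s$,
\begin{equation}
\chi[\xi|t']\le K\chi[\xi|t]\,,\qquad p_t/e_s\le K\,\omega[t|\xi]\,,
\label{ratio-eq}
\end{equation}
where $\omega[t|\xi]$ is the probability that $t$ follows $\xi$. Inequality (\ref{cross-eq}) also implies \cite{hopf-comm}
\begin{equation}
\bigl\|{\mathbb E}[A|{\cal L}_y]\bigr\|\le\theta\,\|A\|\qquad
\mbox{for $A\in{\cal R}_y$ with ${\mathbb E}[A|a_y]=0$}\,.
\label{maxcor-eq}
\end{equation}
Now take any $A\in{\cal L}_y$ and $A'\in{\cal R}_y$, and let a hat denote subtraction of the conditional mean given $a_y$. By (\ref{maxcor-eq}),
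$\|A+A'\|^2\ge\|\hat A\|^2-2\theta\|\hat A\|\|\hat A'\|+\|\hat A'\|^2\ge(1-\theta^2)\|\hat A\|^2$, so that
\begin{equation}
{\mathbb E}\bigl[{\rm Var}(A|a_y)\bigr]\le\cosh^2(B)\,\|A+A'\|^2\le K\,\|A+A'\|^2\,.
\label{split-eq}
\end{equation}

We first derive {\it (ii)}, by comparing the variances of a linear $X$ with and without the interaction. Let $X_{<s}$ and $X_{>s}$ be the contributions of the tiles lying entirely to the left and to the right of $s$, and define $X_{<y}$ and $X_{>y}$ likewise. For a tile $t$ with $t^-=s$ and $t^+=s'$ put
\begin{equation}
\alpha_t={\mathbb E}[X_{<s}|t]-{\mathbb E}[X_{<s}|s]\,,\qquad
\beta_t={\mathbb E}[X_{>s}|t]-{\mathbb E}[X_{>s}|s]\,,\qquad
\bar\alpha_t={\mathbb E}[X_{>s'}|t]-{\mathbb E}[X_{>s'}|s']\,.
\end{equation}
These quantities are centred: $\sum_{t^-=s}p_t\alpha_t=\sum_{t^-=s}p_t\beta_t=\sum_{t^+=s}p_t\bar\alpha_t=0$ for every $s$. With $|\alpha|^2=\sum_tp_t\alpha_t^2$ we claim that
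\begin{equation}
|\alpha|,\ |\bar\alpha|\le\sqrt{NK(K-1)\,{\rm Var}X}\,,\qquad
|\beta|\le\Bigl(\sqrt K+\sqrt{NK(K-1)}\Bigr)\sqrt{{\rm Var}X}\,.
\label{ab-eq}
\end{equation}

To prove this, set $d=N\sigma>\ell+\sigma$ and introduce $U_y={\mathbb E}[X_{>y}|{\cal L}_y]$ and $U'_y={\mathbb E}[X_{<y}|{\cal R}_{y-d}]$. Then
\begin{eqnarray}
{\mathbb E}[X|{\cal L}_y]-{\mathbb E}[X|{\cal L}_{y+d}]&=&U_y-{\mathbb E}[X_{>y}|{\cal L}_{y+d}]\,,\nonumber\\
{\mathbb E}[X|{\cal R}_{y-d}]-{\mathbb E}[X|{\cal R}_y]&=&U'_y-{\mathbb E}[X_{<y}|{\cal R}_y]\,.\nonumber
\end{eqnarray}
By the Markov property, the first term on each right-hand side belongs to ${\cal L}_y$ and the second to ${\cal R}_y$, so (\ref{split-eq}) applies. Along a grid of spacing $d$, the left-hand sides of either line are orthogonal martingale increments, whose squared norms add up to ${\rm Var}X$. The grid $G=\frac12+\sigma{\mathbb Z}$ consists of $N$ such grids. Every rod $t$ contains a point of $G$, and we call the first one $y(t)$. Keeping only the events $a_{y(t)}=t$ on the left of (\ref{split-eq}), we obtain
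\begin{equation}
\sum_{\rm rods}p_t\,{\rm Var}(U_{y(t)}|t)\le NK\,{\rm Var}X\,,\qquad
\sum_{\rm rods}p_t\,{\rm Var}(U'_{y(t)}|t)\le NK\,{\rm Var}X\,.
\label{u-eq}
\end{equation}

Because $\alpha$ is centred,
\begin{equation}
|\alpha|^2=\sum_s\sum_{\{t,t'\}}\frac{p_t\,p_{t'}}{e_s}\,(\alpha_t-\alpha_{t'})^2\,,
\label{pair-eq}
\end{equation}
where the inner sum runs over unordered pairs of distinct tiles starting at $s$. The same holds for $\beta$. Each pair contains a rod, which we take to be $t$.

Let $r(\xi)=\chi[\xi|t']/\chi[\xi|t]$. Since ${\mathbb E}[r|t]=1$ and $r\le K$, we have ${\rm Var}(r|t)\le K-1$. Moreover, $r$ depends only on those rods of $\xi$ that end in $[s-\ell,s]$, and these meet $[y(t)-d,y(t)]$. It follows that
\[
\alpha_t-\alpha_{t'}={\mathbb E}[X_{<s}(1-r)|t]={\mathbb E}[U'_{y(t)}(1-r)|t]\,.
\]
By the Cauchy--Schwarz inequality, the square of this is at most $(K-1){\rm Var}(U'_{y(t)}|t)$. We insert this into (\ref{pair-eq}) and use $\sum_{t'}p_{t'}/e_s\le1$ and (\ref{u-eq}). This gives the bound on $|\alpha|$, and reflection gives that on $|\bar\alpha|$.

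For $\beta$ we put $\Gamma_t(\xi)={\mathbb E}[X_{>s}|\xi,t]$ and write
\[
\beta_t-\beta_{t'}={\mathbb E}[\Gamma_t(1-r)|t]+{\mathbb E}[\Gamma_t-\Gamma_{t'}|t']\,.
\]
When the rod $t$ is present, $\Gamma_t=f_t+U_{y(t)}$. The first term therefore has the same bound as $\alpha$ in the norm (\ref{pair-eq}). By Jensen's inequality and (\ref{ratio-eq}), the squared norm of the second term is at most
\[
K\sum_s\sum_\xi\chi[\xi]\sum_{\{t,t'\}}\omega[t|\xi]\,\omega[t'|\xi]\,
\bigl(\Gamma_t(\xi)-\Gamma_{t'}(\xi)\bigr)^2=K\,{\rm Var}X\,.
\]
Here $\chi[\xi]$ is the probability of a joint at $s$ with the tiling $\xi$ to its left. The equality holds because the term with index $s$ is the squared norm of ${\mathbb E}[X|{\cal L}_{s+1/2}]-{\mathbb E}[X|{\cal L}_{s-1/2}]$. The triangle inequality completes the proof of (\ref{ab-eq}).

With $m_s={\mathbb E}[X_{>s}|s]$ we have $\beta_t-\bar\alpha_t=f_t+m_{t^+}-m_{t^-}$. The $m_s$ telescope along any tiling, so that in every configuration
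\begin{equation}
X-{\mathbb E}[X]=\sum_t\beta_tx_t-\sum_t\bar\alpha_tx_t\,.
\label{fb-eq}
\end{equation}
We now evaluate this identity in the {\it hard-rod} state (\ref{chain-eq}) with the same profile. There the first sum is a martingale from left to right, with variance $|\beta|^2$. The second is a martingale from right to left, with variance $|\bar\alpha|^2$ (for such decompositions see \cite{LZ}). Hence ${\rm Var}_{\rm hr}X\le(|\beta|+|\bar\alpha|)^2\le\Lambda\,{\rm Var}X$.

Conversely, let $\gamma_t$ be the quantity $\beta_t$ computed for hard rods, where $\bar\alpha_t=0$. Then (\ref{fb-eq}) reads $X-{\mathbb E}[X]=\sum_t\gamma_tx_t$, and $|\gamma|^2={\rm Var}_{\rm hr}X$. As $\gamma$ is centred, we find in the interacting state
\[
{\rm Var}X=\sum_tp_t\gamma_t\,{\mathbb E}[X|t]=\sum_tp_t\gamma_t(\alpha_t+\beta_t)
\le|\gamma|\sqrt{\Lambda\,{\rm Var}X}\,.
\]
Thus ${\rm Var}X\le\Lambda\,{\rm Var}_{\rm hr}X$. Inverting the two covariance matrices yields (\ref{hess-eq}).

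Statement {\it (i)} now follows by the argument used for mirror descent in convex optimisation \cite{mirror}, which we give in full. For admissible profiles $a,b$ let $D(b|a)=F[b]-F[a]-\nabla F[a]\cdot(b-a)$, and define $D_{\rm hr}\ge0$ likewise. The admissible profiles form a convex set. Integrating (\ref{hess-eq}) along segments therefore gives $\Lambda^{-1}D\le D_{\rm hr}\le\Lambda D$.

For $a=p^{(n)}$ and $b=p^{(n+1)}$, the recursion (\ref{iter-eq}) says that $\nabla F[a]-\nabla F[b]=\Lambda^{-1}(\nabla F_{\rm hr}[a]-\nabla F_{\rm hr}[p])$. Consequently
\begin{eqnarray}
D(p|b)&=&D(p|a)-D(b|a)+(\nabla F[a]-\nabla F[b])\cdot(p-b)\nonumber\\
&=&D(p|a)-D(b|a)+\Lambda^{-1}\bigl[D_{\rm hr}(b|a)-D_{\rm hr}(p|a)-D_{\rm hr}(b|p)\bigr]\nonumber\\
&\le&(1-\Lambda^{-2})\,D(p|a)\,.
\end{eqnarray}
Since $F[a]=a\cdot\log z^{(n)}-\log{\cal Z}(z^{(n)})$, we have $D(p|p^{(n)})=F[p]-F^{(n)}[p]$.

It remains to bound the initial error. The trial state (\ref{chain-eq}) shows that $F\le F_{\rm hr}+\max V$, and comparing the partition functions shows that $F^{(0)}\ge F_{\rm hr}+\min V$. Every interacting pair straddles the right end of its left member. So $|V|$ is at most $B$ times the number of rods, and this number is at most $M/\sigma$. This proves (\ref{main-eq}).

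The difference $F-F^{(n)}$ is also the relative entropy of the exact state with respect to the Boltzmann state with activities $z^{(n)}$. By Pinsker's inequality, all correlators ${\mathbb E}[x_{t_1}\cdots x_{t_r}]$ of the two states agree within $[(F-F^{(n)})/2]^{1/2}$. The sequence (\ref{iter-eq}) thus converges to the solution of the correlator equations of \cite{BMD} for every order and range.

We turn to {\it (iii)}. Call an observable $g$ {\it screened at $y$} if it is the sum of a linear observable and an element of ${\cal R}_y$, and if ${\mathbb E}[g\,x_t]=0$ for all tiles with $t^-<y$. We claim that then
\begin{equation}
\bigl\|{\mathbb E}[g|{\cal L}_{y-n\ell}]\bigr\|\le\theta^{\,n+1}\|g\|\,,\qquad n\ge0\,.
\label{screen-eq}
\end{equation}
By moving linear terms between the two summands, we can write $g=X+A$ such that $X$ is linear in the tiles with $t^-<y$, while $A\in{\cal R}_y$ and ${\mathbb E}[A|a_y]=0$. The function $g'={\mathbb E}[g|{\cal L}_y]=X+{\mathbb E}[A|{\cal L}_y]$ is orthogonal to $X$. Hence, by (\ref{maxcor-eq}),
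\[
\|g'\|\le\bigl\|{\mathbb E}[A|{\cal L}_y]\bigr\|\le\theta\|A\|\,,\qquad
\|g\|^2-\|g'\|^2=\bigl\|A-{\mathbb E}[A|{\cal L}_y]\bigr\|^2\ge(1-\theta^2)\|A\|^2\,.
\]
Eliminating $\|A\|$ gives $\|g'\|\le\theta\|g\|$. By the Markov property $g'$ is screened at $y-\ell$, and (\ref{screen-eq}) follows by induction.

Suppose that $V$ is changed to $V+\lambda W$ at fixed profile. Then $\partial_\lambda F={\mathbb E}[W]$. The derivative $\partial_\lambda\log\chi$ equals $-W$ plus a linear observable, and it is orthogonal to every $x_t$. It is therefore $-W^\perp$, where $W^\perp$ denotes $W$ minus its orthogonal projection on the linear observables. For $A'\in{\cal R}_{y+n\ell}$, the observable $A'^\perp$ is screened at $y+n\ell$. Using (\ref{screen-eq}) we get
\begin{eqnarray}
\partial_\lambda{\mathbb E}[A]&=&-{\mathbb E}[A^\perp W^\perp]\,,\nonumber\\
\bigl|{\mathbb E}[A^\perp A'^\perp]\bigr|&\le&\theta^{\,n+1}\sqrt{{\rm Var}A\;{\rm Var}A'}
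\qquad\mbox{for }A\in{\cal L}_y\,,\ A'\in{\cal R}_{y+n\ell}\,.
\label{resp-eq}
\end{eqnarray}

We apply this to the energy $W_y$ of the pairs with $t^+<y<t'^-$. It satisfies $|W_y|\le B$ and belongs to both ${\cal L}_{y+\ell}$ and ${\cal R}_{y-\ell}$. Multiplying it by a factor between 0 and 1 preserves all our assumptions.

When $W_y$ is switched off, the energy is the sum of the energies of the left and the right part of the tiling, each taken to include $a_y$. The entropy is at most the sum of the entropies of these parts minus that of $a_y$, with equality if they are independent given $a_y$. The distribution of $a_y$ is fixed by $p$, so the parts can be optimised separately and then joined. Each part is thus in the equilibrium state of its own restricted profile, and the free energy is $F_{-\infty,y}+F_{y,\infty}-F_{y,y}$.

To obtain (\ref{near-eq}), switch off $W_{y-n\ell}$ and $W_{y'+n\ell}$ at fixed profile. By (\ref{resp-eq}) and ${\rm Var}A\le\frac14$, this changes ${\mathbb E}[A]$ by at most $B\theta^n$. Afterwards the tiles meeting $[y-n\ell,y'+n\ell]$ have the same distribution for $p$ and $\bar p$, and the bound follows.

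To obtain (\ref{cluster-eq}), keep the rods meeting $(-\infty,y_{k+1}]$ and multiply $W_{y_{k-n}}$ and $W_{y_k}$ by $\lambda$ and $\lambda'$. By (\ref{resp-eq}), $|\partial_\lambda\partial_{\lambda'}F|\le B^2\theta^{n-1}$. We integrate over the unit square and use the decoupling just described at its corners. The result is
\[
\bigl|(F_{-\infty,y_{k+1}}-F_{-\infty,y_k})-(F_{y_{k-n},y_{k+1}}-F_{y_{k-n},y_k})\bigr|
\le B^2\theta^{n-1}\,.
\]
The left-hand side vanishes unless $k>n$ and $k\ell<M$. The first bracket sums over $k$ to $F$, which proves (\ref{cluster-eq}).

For (\ref{dcf-eq}), consider the linear observables $g_t=\partial\log\chi/\partial p_t$ associated with the rods. They satisfy $F''_{t,t'}={\mathbb E}[g_tg_{t'}]$. Also, $g_t$ is orthogonal to the occupation number of every tile other than $t$ and the vacancies inside $t$, because the probabilities of these tiles do not depend on $p_t$.

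Let $t'$ lie to the right of $t$ and put $y=t^++\frac12$. Then $g_{t'}$ is screened at $y+n\ell$. Split it into linear parts $X\in{\cal L}_y$ and $X'\in{\cal R}_y$ with ${\mathbb E}[X|a_y]=0$, where $X'$ involves only tiles ending to the right of $y$. Since ${\mathbb E}[X'|{\cal L}_{y+\ell}]\in{\cal R}_y$, eqs.~(\ref{split-eq}) and (\ref{screen-eq}) give
\[
\|X\|\le\cosh(B)\,\bigl\|{\mathbb E}[g_{t'}|{\cal L}_{y+\ell}]\bigr\|\le\cosh(B)\,\theta^n\|g_{t'}\|\,.
\]
As ${\mathbb E}[g_tX']=0$, we have $|F''_{t,t'}|\le\|g_t\|\,\|X\|$. Bounding $\|g_t\|^2=F''_{t,t}$ and $\|g_{t'}\|^2=F''_{t',t'}$ by (\ref{hess-eq}) yields (\ref{dcf-eq}).

The lattice Takahashi model \cite{Takahashi}, in which only adjacent rods interact, shows that neither the limit in {\it (i)} nor the exponential in {\it (iii)} is an artefact of the method. Take identical rods of length $\sigma>\ell$, and let $w_j$ be the Boltzmann factor for a gap $j$.

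First let $\ell=3$, so that $w_4=1$, and suppose that $w_0,\ldots,w_4$ are distinct. Keep only the rod $[0,\sigma]$, with probability $p$ and activity $z$, and the four mutually exclusive rods that follow it at gaps $j=0,\ldots,3$, with probabilities $q_j$. The pair correlators are $q_jw_jz/(1+w_jz)$. With $q_4=1-q_0-\ldots-q_3$, the activity is fixed by
\begin{equation}
1-p=\sum_{j=0}^4\frac{q_j}{1+w_jz}\,.
\label{quintic-eq}
\end{equation}
By partial fractions, every quintic polynomial divided by $\prod_j(1+w_jz)$ has the form $c-\sum_jb_j/(1+w_jz)$. Generically it can be rescaled so that $\sum_jb_j=1$. Hence (\ref{quintic-eq}) is the general quintic, and the admissible profiles fill an open set of its parameters. Since $z$ is a rational function of $q_j$ and the $j$th correlator, the Abel--Ruffini theorem excludes a formula in radicals for the correlators. (Related algebraic degrees occur in matrix scaling \cite{RW}.)

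Next let $\ell=1$ and $w_1\ne1$, and consider the homogeneous bulk with density $p$. The gaps are independent, with probabilities proportional to $w_jb^j$ for some $0<b<1$ \cite{Takahashi}. Let $\phi(\tau)\propto\sum_jw_jb^j\tau^{j+\sigma}$, with $\phi(1)=1$, be the generating function of the distance between neighbours. Summing over all neighbours gives the covariance, and on $|\tau|=1$ its inverse is
\begin{equation}
\sum_kF''_{0,k}\,\tau^k=\frac{[1-\phi(\tau)]\,[1-\phi(1/\tau)]}{p\,[1-\phi(\tau)\phi(1/\tau)]}\,.
\label{bulk-eq}
\end{equation}
The rational function $\phi(\tau)\phi(1/\tau)$ has simple poles at $0$, $b$, $1/b$ and $\infty$, so it takes the value 1 four times. On the unit circle this happens only at $\tau=1$, with multiplicity two. There is thus a solution $\tau_0$ with $0<|\tau_0|<1$. The numerator of (\ref{bulk-eq}) does not vanish there, because $|\phi(\tau_0)|<1<|\phi(1/\tau_0)|$. The direct correlation function therefore decays no faster than exponentially, already for $\ell=1$.

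Internal degrees of freedom need no separate treatment. Labels and unequal lengths were allowed throughout, so {\it (i)--(iii)} cover Potts lattice gases and additive mixtures with interactions of any finite range. Combining {\it (i)} and {\it (iii)} also gives explicit functionals of strictly finite range. We replace each cluster term in (\ref{cluster-eq}) by its approximant $F^{(m)}$. A cluster holds at most $(n+1)\ell/\sigma+2$ rods, and this number replaces $M/\sigma$ in (\ref{main-eq}). The resulting error per site is $O\bigl(\theta^n+n(1-\Lambda^{-2})^m\bigr)$, uniformly in the profile.

This construction extends to interactions of infinite range, for which the Markov property fails. Suppose that $|v|\le C(1+j)^{-\kappa}$ at gap $j$, with $\kappa>2$, as for Lennard-Jones tails. Truncation at the gap $\ell$ changes $V$, and hence $F$, by $O(M\ell^{1-\kappa})$, while $B$ can be chosen independent of $\ell$. Taking $n$ of order $\log\ell$ and $m$ of order $\ell^2\log\ell$ gives explicit functionals of range $R=O(\ell\log\ell)$. Their error per site is $O\bigl((R^{-1}\log R)^{\kappa-1}\bigr)$ at all densities.

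We finally pass to the continuum. Consider rods of length $\sigma$ in $[0,L]$, with a bounded measurable pair potential $v$ that vanishes for gaps larger than $\ell$. Any ratio $\ell/\sigma$ is allowed, whereas the continuum functional of \cite{BMD} requires $\ell<\sigma$. Let $\rho$ be a bounded density of left ends with $e(y)=1-\int_{y-\sigma}^y\rho>0$ for all real $y$. Equation (\ref{hr-eq}) becomes Percus' activity \cite{Percus76},
\begin{equation}
\zeta[\rho](y)=\frac{\rho(y)}{e(y)}\,\exp\int_y^{y+\sigma}dx\,\frac{\rho(x)}{e(x)}\,,
\end{equation}
and (\ref{iter-eq}) becomes $z^{(0)}=\zeta[\rho]$ and
\begin{equation}
\rho^{(n)}=z\,\frac{\delta\log{\cal Z}}{\delta z}\bigg|_{z=z^{(n)}},\qquad
z^{(n+1)}=z^{(n)}\left(\frac{\zeta[\rho]}{\zeta[\rho^{(n)}]}\right)^{1/\Lambda},\qquad
F^{(n)}[\rho]=\int\rho\log z^{(n)}-\log{\cal Z}(z^{(n)})\,,
\label{cont-eq}
\end{equation}
with $z^{(n)}=0$ where $\rho=0$. We define $F[\rho]$ as the supremum of $\int\rho\log z-\log{\cal Z}(z)$ over $z=\rho e^\psi$ with bounded $\psi$. If $\rho$ is the equilibrium profile of a bounded activity, that activity has this form and attains the supremum by concavity, so $F$ is the usual functional. With $B=\frac12N(N-1)\sup|v|$ in (\ref{const-eq}), we obtain \cite{cont-comm}
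\begin{equation}
0\le F[\rho]-F^{(n)}[\rho]\le2B\,\frac{L}{\sigma}\,\left(1-\Lambda^{-2}\right)^n\,.
\label{contmain-eq}
\end{equation}
The cluster expansion (\ref{cluster-eq}) holds as well, with $L$ in place of $M$ and $y_k=k\ell$.

Weighted density approximations and neural functionals \cite{neural} assume that the density is needed only within a finite window. For the systems considered here, eq.~(\ref{cluster-eq}) justifies this assumption and bounds its error. The screening length is at most $\ell/\log\coth B$, even near close packing, where the range of the ordinary pair correlations can diverge. The amplitude of the direct correlations does grow there, as was recently analysed for pure hard rods \cite{SO}. On the lattice, eqs.~(\ref{hess-eq}) and (\ref{dcf-eq}) show that the hard-rod Hessian controls this growth for every bounded interaction of finite range.

We have not optimised the constants, which deteriorate exponentially with $B$. Infinite interactions other than additive hard cores are not covered, and neither are continuum fluids without a core. In higher dimensions the energy across a cut grows with the size of the cut, and the profile no longer fixes the joint distribution of the particles lying on it. It remains open whether bounds like (\ref{hess-eq}) and (\ref{dcf-eq}) hold there away from phase transitions.

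\begin{references}
\bibitem{cont-comm} Take the lattice spacing $\epsilon=2^{-k}\sigma$. Let $p_s$ be the integral of $\rho$ over the $s$th cell, and average $v$, extended by zero into the core, over pairs of cells. For small $\epsilon$ the constants (\ref{const-eq}) are unchanged, and $h_s\ge\min e>0$. The step functions representing $p_s/\epsilon$ and $v$ converge boundedly almost everywhere.

Suppose that $z_s=p_se^{\psi_s}$, where the step functions $\psi_s$ converge in the same sense to $\psi$. The number of rods is bounded. So ${\cal Z}$, and the partition function ${\cal Z}_y$ of the other rods when one is fixed at $y$, are finite sums of integrals of uniformly bounded functions. By dominated convergence they tend to their continuum values, the latter for almost every $y$, and both are bounded away from zero. The equilibrium density is $z(y){\cal Z}_y/{\cal Z}$, and its vacancy probabilities are at least $1/{\cal Z}$. With $e_s/h_s=1+p_s/h_s$ in (\ref{hr-eq}), induction on $n$ shows that $\log(z_s^{(n)}/p_s)$ converges boundedly almost everywhere to its counterpart in (\ref{cont-eq}). Hence the lattice $F^{(n)}$, after subtraction of $\log\epsilon\int\rho$, tends to $F^{(n)}[\rho]$.

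For any bounded $\psi$, take its cell averages as $\psi_s$. Then $\sum_sp_s\log z_s-\log{\cal Z}\le F[p]$, and (\ref{main-eq}) bounds the right-hand side. Letting $\epsilon\to0$ and taking the supremum over $\psi$ gives the upper bound in (\ref{contmain-eq}). The lower bound holds by definition. Because (\ref{main-eq}) is uniform in $\epsilon$, it follows that $F[p]-\log\epsilon\int\rho\to F[\rho]$. We used only the bounded convergence of $p_s/\epsilon$ and the lower bound on $h_s$, so the same is true for the restricted profiles in (\ref{cluster-eq}). There the terms containing $\log\epsilon$ cancel, and the inequality passes to the limit.
\end{references}

\end{document}
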